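\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Heintze-Karcher inequalities and the cut locus]{Heintze-Karcher type inequalities for monotone vector fields and the cut locus of constant mean curvature hypersurfaces}
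\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Heintze-Karcher type inequality in manifolds of constant curvature in which the conformal vector field is replaced by an arbitrary monotone vector field. It follows from an identity: the excess of the mean curvature, or of a shifted higher order mean curvature, over a lower bound is the first variation of a one-dimensional varifold in the enclosed domain. As applications, we show that when such a curvature is constant, the cut locus is either the center of a ball or the support of a stationary $1$-varifold, and we obtain an Alexandrov type theorem for every domain that carries a strictly convex function.
\end{abstract}

\maketitle

\section{Introduction}

Alexandrov \cite{Ale56} showed by reflection that a closed connected embedded hypersurface of constant mean curvature in $\R^{n+1}$, in the hyperbolic space $\mathbb H^{n+1}$ or in an open hemisphere is a geodesic sphere. Ros \cite{Ros87} found an integral proof in $\R^{n+1}$, which combines the Minkowski formula with an inequality going back to Heintze and Karcher \cite{HK78}. Montiel and Ros \cite{MR91} treated the higher order mean curvatures in the three model spaces, and Brendle \cite{Bre13} extended the inequality to sub-static warped products. Recent versions deal with immersed hypersurfaces \cite{Li26} and with radial densities \cite{BX26,JS26}.

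Write $\kappa=(\kappa_1,\dots,\kappa_n)$ for the principal curvatures of a hypersurface with respect to its outward unit normal $\nu$, and $p_k$ for the normalized $k$th elementary symmetric polynomial. In hyperbolic space the following family of inequalities is known. The case $\varepsilon=0$ is due to Brendle, the case $\varepsilon=1$ (for $n\ge2$) to Hu, Wei and Zhou, and the case $\varepsilon=-1$ to Li, Wei and Xu.

\begin{thmA}[\cite{Bre13,HWZ24,LWX25}]
Let $n\geq2$ and $\varepsilon\in\{-1,0,1\}$, and suppose that the smooth boundary $\Sigma$ of a bounded domain $\Omega\subset\mathbb H^{n+1}$ satisfies $p_1(\kappa)>\varepsilon$. Let $r$ be the distance to a fixed point and $u=\ip{\sinh r\,\partial_r}{\nu}$. Then
\begin{equation}\label{eq:A}
\int_\Sigma\frac{\cosh r-\varepsilon u}{p_1(\kappa)-\varepsilon}\,d\mu\ \ge\ (n+1)\int_\Omega\cosh r\,dv .
\end{equation}
\end{thmA}

Suppose that $p_1(\kappa)\ge h$ for a constant $h>1$. After replacing $p_1(\kappa)$ by $h$ in \eqref{eq:A} and using the Minkowski formula, all three inequalities become
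\begin{equation}\label{eq:conf}
\int_\Sigma\big(p_1(\kappa)-h\big)\ip{X}{\nu}\,d\mu\ \ge\ 0,\qquad X=\sinh r\,\partial_r .
\end{equation}
The proofs depend on the conformal vector field $X$, just as the reflection method depends on global symmetries. Neither is available in a general manifold of constant curvature, or in a general domain of the sphere, and there Alexandrov's theorem can fail.

The known embedded examples suggest what should replace it. Kapouleas \cite{Kap90} builds them along balanced graphs whose edges are under tension; see also the survey \cite{BKK22}. Conversely, Korevaar, Kusner and Solomon \cite{KKS89} proved that each end of a properly embedded surface of nonzero constant mean curvature and finite topology in $\R^3$ exerts a positive force, and Korevaar and Kusner \cite{KK93} showed that such a surface stays near a piecewise linear graph. Our aim is to show that a balanced network under tension is always present, in every dimension and without assumptions on topology or compactness, and that it lies exactly on the cut locus.

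\subsection{Heintze-Karcher type inequalities for monotone vector fields}

Throughout, $M^{n+1}$ is a Riemannian manifold of constant sectional curvature $c\in\{-1,0,1\}$, which need not be complete or simply connected. A \emph{domain} is a connected open set $\Omega\subset M$ whose closure $\bar\Omega$ is a complete smooth manifold with nonempty boundary $\Sigma$.

A smooth vector field $X$ is \emph{monotone} if $\ip{\bn_vX}{v}\ge0$ for all unit vectors $v$, and \emph{strictly monotone} if the inequality is strict. The gradient of a convex function is an example. A \emph{$1$-varifold} in $\bar\Omega$ is a nonnegative Radon measure $\cV$ on the bundle of tangent lines of $M$ over $\bar\Omega$. Its support is understood as a subset of $\bar\Omega$, and its first variation is
\[
\delta\cV(X)=\int\ip{\bn_vX}{v}\,d\cV ,
\]
where $v$ is a unit vector spanning the line. It is \emph{stationary} if $\delta\cV(X)=0$ for all compactly supported $X$. Balanced geodesic nets with positive weights are stationary, but we do not require $\cV$ to be rectifiable.

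Let $f=\sum_{k=0}^nb_kp_k$ with $b_k\in\R$, and let $\cC\subset\R^n$ be convex and invariant under permutations. We call the pair $(f,\cC)$ \emph{admissible} if, for all $\kappa\in\cC$, $t>0$ and $1\le i\le n$,
\begin{equation}\label{eq:adm}
f(\kappa)\ge0,\qquad \kappa+te_i\in\cC,\qquad f(\kappa+te_i)>0 .
\end{equation}
The basic example is $f=p_1-h$, $\cC=\{p_1\ge h\}$, for any $h\in\R$. Shifted higher order mean curvatures and their quotients give further examples; see \eqref{eq:ex}.

\begin{thm}\label{thm:HK}
Let $(f,\cC)$ be admissible, and let $\Omega\subset M$ be a domain such that $\kappa\in\cC$ at every point of $\Sigma$. Then there is a $1$-varifold $\cV$ in $\bar\Omega$ such that
\begin{equation}\label{eq:identity}
\int_\Sigma f(\kappa)\ip{X}{\nu}\,d\mu=\delta\cV(X)
\end{equation}
for every smooth vector field $X$ on $\bar\Omega$ with compact support. In particular, if $\bar\Omega$ is compact and $X$ is monotone on $\bar\Omega$, then
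\begin{equation}\label{eq:HK}
\int_\Sigma f(\kappa)\ip{X}{\nu}\,d\mu\ \ge\ 0 .
\end{equation}
For strictly monotone $X$, equality holds in \eqref{eq:HK} if and only if $\Omega$ is a geodesic ball with $f(\kappa)=0$.
\end{thm}

The function $\ip X\nu$ may change sign, and $X$ is only required to exist on $\bar\Omega$. For $f=p_1-h$, the first variation formula turns \eqref{eq:HK} into
\begin{equation}\label{eq:HK1}
\int_\Sigma\divv_\Sigma X\,d\mu\ \ge\ nh\int_\Omega\divv_MX\,dv .
\end{equation}
In $\R^{n+1}$ the position vector gives $|\Sigma|\ge(n+1)h\Vol(\Omega)$, which is the usual consequence of Ros's inequality. Other choices of $X$ show that this estimate holds direction by direction, and even hyperplane by hyperplane.

\begin{cor}\label{cor:slice}
Let $\Omega\subset\R^{n+1}$ be a bounded domain with $p_1(\kappa)\ge h>0$ on $\Sigma$, and let $e$ be a unit vector. Then
\[
\int_\Sigma\big(1-\ip\nu e^2\big)\,d\mu\ \ge\ nh\Vol(\Omega).
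\]
For every hyperplane $P$ orthogonal to $e$ and transversal to $\Sigma$,
\[
\int_{\Sigma\cap P}\sqrt{1-\ip\nu e^2}\;d\mathcal H^{n-1}\ \ge\ nh\,\mathcal H^n(\Omega\cap P).
\]
Both are equalities for a ball of radius $1/h$.
\end{cor}

\subsection{The cut locus and Alexandrov type theorems}

The \emph{cut locus} $\Cut(\Omega)$ is the closure of the set of points of $\Omega$ that are joined to $\Sigma$ by more than one shortest geodesic. It is disjoint from $\Sigma$. It is nonempty when $\bar\Omega$ is compact, because it contains the points farthest from $\Sigma$.

\begin{thm}\label{thm:cut}
Let $(f,\cC)$ be admissible, and let $\Omega\subset M$ be a domain, not necessarily bounded, such that $\kappa\in\cC$ and $f(\kappa)=0$ on $\Sigma$. Then either $\Omega$ is a geodesic ball, or $\Cut(\Omega)$ is the support of a stationary $1$-varifold. In the second case, no smooth strictly convex function has a local maximum on $\Cut(\Omega)$.
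\end{thm}

For constant mean curvature the only hypothesis is that $p_1(\kappa)$ is constant. Its sign is irrelevant, so the theorem applies to both sides of a separating hypersurface, and also to minimal hypersurfaces. For a Delaunay unduloid the inner varifold is the axis. For a triply periodic minimal surface we get a stationary $1$-varifold in each labyrinth, a canonical counterpart of Schoen's skeletal graphs \cite{Sch70}.

Theorem \ref{thm:cut} shows that stationary $1$-varifolds are the only obstruction to Alexandrov's theorem in constant curvature. Let $\Gamma_k^+$ denote the G{\aa}rding cone, and write $\kappa-\varepsilon$ for $(\kappa_1-\varepsilon,\dots,\kappa_n-\varepsilon)$.

\begin{thm}\label{thm:alex}
Let $\Omega\subset M$ be a domain with compact closure. Assume one of the following conditions on $\Sigma$:
\begin{enumerate}
\item $p_1(\kappa)$ is constant;
\item for some $\varepsilon\in\R$ and $0\le l<k\le n$, we have $\kappa-\varepsilon\in\Gamma_k^+$, and the quotient $p_k(\kappa-\varepsilon)/p_l(\kappa-\varepsilon)$ is constant.
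\end{enumerate}
If some neighborhood of $\Cut(\Omega)$ carries a strictly convex function, or more generally a strictly monotone vector field, then $\Omega$ is a geodesic ball.
\end{thm}

The last hypothesis is automatic in $\R^{n+1}$, in $\mathbb H^{n+1}$ and in an open hemisphere. It is also necessary, since the cut locus of a ball is a point. In the whole sphere we obtain the following.

\begin{cor}\label{cor:sphere}
Let $\Sigma\subset\mathbb S^{n+1}$ be a closed connected embedded hypersurface of constant mean curvature which is not a round sphere. Then the cut locus of each component of $\mathbb S^{n+1}\setminus\Sigma$ meets every closed half of every great hypersphere.
\end{cor}

\begin{rem}
The results have two limitations. Constant curvature is used in an essential way (Lemma \ref{lem:closed}), and we claim nothing for general warped products. Also, Theorem \ref{thm:HK} generalizes \eqref{eq:conf}, but it does not contain the version \eqref{eq:A} with a variable denominator.
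\end{rem}

The usual proofs of Heintze-Karcher type inequalities follow each normal geodesic up to its cut point and discard what happens there. We keep that contribution by integrating over the whole graph of the subdifferential of the distance function. This graph carries two covariantly closed forms, and Stokes' theorem gives \eqref{eq:identity}. Integration over such graphs is standard in the theory of Monge-Amp\`ere functions \cite{Fu89,AA99}. The convex hulls of the contact points of maximal balls appear in the work of Kulkarni and Pinkall \cite{KP94}. The comparison at several contact points in Lemma \ref{lem:second} adapts the convex envelope argument of Alvarez, Lasry and Lions \cite{ALL97}, and is related to Andrews' non-collapsing estimate \cite{And12}.

Section \ref{sec:pre} introduces the graph and the two forms. Section \ref{sec:HK} contains the proofs of Theorem \ref{thm:HK} and Corollary \ref{cor:slice}. Theorems \ref{thm:cut} and \ref{thm:alex} and Corollary \ref{cor:sphere} are proved in Section \ref{sec:app}.

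\section{Preliminaries}\label{sec:pre}

Let $\lambda(t)$ be $\sinh t$, $t$ or $\sin t$ according as $c=-1$, $0$ or $1$. Thus $\lambda''=-c\lambda$ and $(\lambda')^2+c\lambda^2=1$.

\subsection{Elementary symmetric polynomials}

We normalize $p_k$ by $p_k(1,\dots,1)=1$, set $p_0=1$, and put $\Gamma_k^+=\{p_1>0,\dots,p_k>0\}$. For $0\le l<k\le n$, the function $(p_k/p_l)^{1/(k-l)}$ is concave on the convex cone $\Gamma_k^+$ and strictly increasing in each variable; see \cite[Chapter XV]{Lie96}. Moreover, $p_k(\kappa-\varepsilon)$ is a linear combination of $p_0(\kappa),\dots,p_k(\kappa)$. Hence for $\varepsilon\in\R$ and $b>0$ the pair
\begin{equation}\label{eq:ex}
f(\kappa)=p_k(\kappa-\varepsilon)-b\,p_l(\kappa-\varepsilon),\qquad
\cC=\{\kappa:\ \kappa-\varepsilon\in\Gamma_k^+,\ f(\kappa)\ge0\}
\end{equation}
is admissible.

\begin{lem}\label{lem:schur}
Let $(f,\cC)$ be admissible. If the eigenvalues of a symmetric $n\times n$ matrix form a point of $\cC$, then so do its diagonal entries. If $\kappa\in\cC$ and $\hat\kappa_i\ge\kappa_i$ for all $i$, then $\hat\kappa\in\cC$.
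\end{lem}

\begin{proof}
The diagonal is the image of the vector of eigenvalues under a doubly stochastic matrix. By Birkhoff's theorem it is a convex combination of permutations of that vector. The second assertion follows from \eqref{eq:adm}.
\end{proof}

\subsection{The distance function and its subdifferential}

Let $w$ be the distance to $\Sigma$ on $\bar\Omega$. For $q\in\Omega$, let $\cN(q)\subset T_qM$ be the set of initial unit velocities of the shortest geodesics from $q$ to $\Sigma$. For $q\in\Sigma$ put $\cN(q)=\{\nu(q)\}$. Each such geodesic arrives at $\Sigma$ with velocity $\nu$. It cannot pass a focal point of $\Sigma$, so $w<\pi$ if $c=1$. In all cases $\lambda(w)>0$ on $\Omega$.

We use the following standard facts; see \cite{MM03}. The function $w$ is smooth near $\Sigma$. The function $-w$ is semiconvex in local coordinates on $\Omega$, and its subdifferential at $q$ is $\conv\cN(q)$. Define
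\[
\cG=\{(q,Z)\in TM:\ q\in\bar\Omega,\ Z\in\conv\cN(q)\},\qquad
\cG^\circ=\{(q,Z)\in\cG:\ |Z|<1\}.
\]
The projection $\pi:\cG\to\bar\Omega$ is proper. The set $\cG^\circ$ is open in $\cG$, and $\pi(\cG^\circ)$ is the set of points where $\cN(q)$ has more than one element. Therefore
\begin{equation}\label{eq:cut}
\Cut(\Omega)=\overline{\pi(\cG^\circ)} .
\end{equation}

On $TM$ we have two $\pi^*TM$-valued $1$-forms, $\theta=d\pi$ and $\omega=DZ$, where $D$ is the exterior covariant derivative. A tangent vector $U$ of $TM$ vanishes if and only if $\theta(U)=\omega(U)=0$. Put $\alpha=\ip Z\theta$. Then
\begin{equation}\label{eq:struct}
D\theta=0,\qquad D\omega=c\,\theta\wedge\alpha,\qquad
d\alpha(U,U')=\ip{\omega(U)}{\theta(U')}-\ip{\omega(U')}{\theta(U)} .
\end{equation}

The set $\cG$ is a Lipschitz submanifold of $TM$ of dimension $n+1$. Indeed, take local coordinates $x$ in which $-w+\Lambda|x|^2/2$ is convex, and let $\xi$ be the components of the covector dual to $Z$. By Minty's parametrization \cite{AA99}, the map $(x,\xi)\mapsto\xi+tx$ is a local bi-Lipschitz homeomorphism from $\cG$ onto an open subset of $\R^{n+1}$ for each $t>\Lambda$. Near $\Sigma$, the set $\cG$ is the smooth graph of $-\bn w$, so its boundary is $\{(y,\nu(y)):y\in\Sigma\}$.

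We may assume that $M$ is oriented, since a change of orientation reverses both the forms integrated below and the orientation of $\cG$. For a $\pi^*TM$-valued $1$-form $\beta$ write $\det\beta=\beta^0\wedge\dots\wedge\beta^n$ in an oriented orthonormal frame. We orient $\cG$ by the above charts. At a point of differentiability, semiconvexity gives $\ip{\theta(U)}{\omega(U)}\ge-C|\theta(U)|^2$ on the tangent space of $\cG$. So the maps $\omega+Q\theta$ are isomorphisms for all endomorphisms $Q$ with sufficiently large symmetric part. These $Q$ form a convex set, and for large $t$ the differential of the chart is of this type, up to a positive definite factor. Hence the orientation does not depend on the chart, and
\begin{equation}\label{eq:orient}
\det(\omega+Q\theta)>0\quad\text{whenever the symmetric part of $Q$ is sufficiently large.}
\end{equation}

Along a Lipschitz curve $(q(t),Z(t))$ in $\cG$, the subgradient inequality, applied to positive and negative increments, gives
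\begin{equation}\label{eq:dw}
\frac{d}{dt}w(q(t))=-\ip{Z(t)}{q'(t)}\qquad\text{for almost every }t .
\end{equation}
Since $d$ commutes with pull-back by Lipschitz maps, we conclude that
\begin{equation}\label{eq:leg}
dw+\alpha=0,\qquad d\alpha=0\qquad\text{almost everywhere on }\cG .
\end{equation}
We call $(q,Z)\in\cG$ \emph{regular} if $q\in\Omega$, a local bi-Lipschitz parametrization of $\cG$ is differentiable there, and \eqref{eq:orient} and \eqref{eq:leg} hold there. Almost every point of $\cG$ is regular.

\subsection{Two closed forms}

Let $a=I-Z\otimes Z$, so that $a\theta=\theta-\alpha Z$. Define
\begin{equation}\label{eq:forms}
\rho=\lambda'(w)\,a\theta+\lambda(w)\,\omega,\qquad
\eta=-c\lambda(w)\,a\theta+\lambda'(w)\,\omega .
\end{equation}
From now on $\lambda$ and $\lambda'$ are evaluated at $w$. We have
\begin{equation}\label{eq:rel}
\lambda'\rho-\lambda\eta=a\theta .
\end{equation}
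By \eqref{eq:struct} and \eqref{eq:leg}, at a regular point
\begin{equation}\label{eq:sym}
\ip{\theta(U)}{\rho(U')}=\ip{\theta(U')}{\rho(U)}\qquad\text{for all }U,U'\text{ tangent to }\cG .
\end{equation}

\begin{lem}\label{lem:closed}
Regard $\rho$ and $\eta$ as smooth forms on $TM\times\R$, with $w$ as the last variable. Then $D\rho$ and $D\eta$ vanish modulo $dw+\alpha$ and $d\alpha$.
\end{lem}

\begin{proof}
By \eqref{eq:struct}, $D(a\theta)=\alpha\wedge\omega-(d\alpha)Z$. Also $\alpha\wedge a\theta=\alpha\wedge\theta$. Setting $dw=-\alpha$ and $d\alpha=0$, we find
\begin{align*}
D\rho&=c\lambda\,\alpha\wedge\theta+\lambda'\,\alpha\wedge\omega-\lambda'\,\alpha\wedge\omega+c\lambda\,\theta\wedge\alpha=0,\\
D\eta&=c\lambda'\,\alpha\wedge\theta-c\lambda\,\alpha\wedge\omega+c\lambda\,\alpha\wedge\omega+c\lambda'\,\theta\wedge\alpha=0. \qedhere
\end{align*}
\end{proof}

For a $\pi^*TM$-valued form $\beta$ of degree $0$ or $1$, put
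\[
\Xi(\beta)=\sum_{k=0}^n\frac{b_k}{n!}\sum_{\sigma}\sgn\sigma\;
\beta^{\sigma(0)}\wedge\rho^{\sigma(1)}\wedge\dots\wedge\rho^{\sigma(n-k)}\wedge\eta^{\sigma(n-k+1)}\wedge\dots\wedge\eta^{\sigma(n)} .
\]
Here $f=\sum b_kp_k$, the permutation $\sigma$ runs over those of $\{0,\dots,n\}$, and components are taken in an oriented orthonormal frame.

\begin{lem}\label{lem:stokes}
For every smooth vector field $X$ on $\bar\Omega$ with compact support,
\begin{equation}\label{eq:stokes}
\int_\Sigma f(\kappa)\ip X\nu\,d\mu=\int_\cG\Xi(\bn_\theta X).
\end{equation}
\end{lem}

\begin{proof}
The $n$-form $\Xi(X)$ on $\cG$ is the pull-back of a smooth form on $TM\times\R$ by a locally Lipschitz map, and it has compact support. By Lemma \ref{lem:closed} and \eqref{eq:leg}, $d\,\Xi(X)=\Xi(\bn_\theta X)$ almost everywhere. On $\partial\cG$ we have $w=0$, $Z=\nu$ and $\alpha=0$. So $\rho=\theta$ and $\eta=A\theta$ there, where $A=\bn\nu$ is the shape operator of $\Sigma$. In a frame of principal directions we get $\Xi(X)=f(\kappa)\ip X\nu\,d\mu$. Now apply Stokes' theorem on the oriented Lipschitz manifold $\cG$.
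\end{proof}

\section{Proof of Theorem \ref{thm:HK}}\label{sec:HK}

In this section $(f,\cC)$ is admissible and $\kappa\in\cC$ on $\Sigma$. We will show that the integrand on the right of \eqref{eq:stokes} pairs $\bn X$ with a nonnegative symmetric tensor.

Let $(q,Z)$ be a regular point, and write
\[
Z=\sum_is_iN_i,\qquad N_i\in\cN(q),\quad s_i>0,\quad\sum_is_i=1,
\]
as a finite convex combination. Let $y_i\in\Sigma$ be the endpoint of the shortest geodesic with initial velocity $N_i$. Parallel transport along this geodesic identifies $T_{y_i}\Sigma$ with $N_i^\perp\subset T_qM$. Let $A_i$ be the shape operator at $y_i$, regarded as an endomorphism of $N_i^\perp$, and put $B_i=\lambda'I-\lambda A_i$.

\begin{lem}\label{lem:second}
Let $U$ be tangent to $\cG$ at the regular point $(q,Z)$. Then
\begin{equation}\label{eq:first}
\ip{N_i-Z}{\theta(U)}=0\qquad\text{for every }i,
\end{equation}
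and for any vectors $v_i\in N_i^\perp$,
\begin{equation}\label{eq:second}
\ip{\theta(U)}{\rho(U)}\ \ge\ \sum_is_i\Big(2\ip{\theta(U)}{v_i}-\ip{B_iv_i}{v_i}\Big).
\end{equation}
Moreover $B_i\ge0$, and $\det(\rho+t\theta)>0$ for all $t>0$.
\end{lem}

\begin{proof}
Take a Lipschitz curve $(q(t),Z(t))$ in $\cG$ through $(q,Z)$ which is differentiable at $t=0$ with velocity $U$. Write $q(t)=\exp_qx(t)$, $\xi=\theta(U)$ and $\zeta=\omega(U)$. Then $x(t)=t\xi+o(t)$, and in these normal coordinates the covector dual to $Z(t)$ has components $Z+t\zeta+o(t)$. We have
\[
\int_0^ts\,x'(s)\,ds=t\,x(t)-\int_0^tx(s)\,ds=\tfrac12t^2\xi+o(t^2).
\]
Hence integration of \eqref{eq:dw} gives
\begin{equation}\label{eq:exp}
w(q(t))=w(q)-\ip Z{x(t)}-\tfrac12t^2\ip\xi\zeta+o(t^2).
\end{equation}

Let $y_i(t)$ be a smooth curve in $\Sigma$ with $y_i(0)=y_i$ and $y_i'(0)=v_i$. Since $\lambda>0$, the points $q$ and $y_i$ are not conjugate. So $\exp_qx$ and $y_i(t)$ are joined by a nearby geodesic whose length is a smooth function of $(x,t)$. This length is at least $w(\exp_qx)$. The second variation formula therefore yields
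\begin{equation}\label{eq:bar}
w(q(t))\le w(q)-\ip{N_i}{x(t)}+\frac{t^2}{2\lambda}\Big(\lambda'\big(|\xi|^2-\ip{N_i}\xi^2\big)-2\ip\xi{v_i}+\ip{B_iv_i}{v_i}\Big)+o(t^2).
\end{equation}
Comparing the terms of order $t$ in \eqref{eq:exp} and \eqref{eq:bar}, for both signs of $t$, we get \eqref{eq:first}. In particular $|\xi|^2-\ip{N_i}\xi^2=\ip{a\xi}\xi$ for every $i$.

Now multiply \eqref{eq:bar} by $s_i$, sum over $i$, and subtract \eqref{eq:exp}. The terms containing $x(t)$ cancel exactly. Since $\ip\xi{\rho(U)}=\lambda'\ip{a\xi}\xi+\lambda\ip\xi\zeta$, the terms of order $t^2$ give \eqref{eq:second}.

Taking $U=0$ in \eqref{eq:second} shows that $B_i\ge0$. Taking all $v_i=0$ shows that $\ip{\theta(U)}{\rho(U)}\ge0$. So if $t>0$ and $(\rho+t\theta)(U)=0$, then $\theta(U)=0$. It follows that $\omega(U)=0$ and $U=0$. Thus $\det(\rho+t\theta)$ does not vanish for $t>0$, and it is positive for large $t$ by \eqref{eq:orient}.
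\end{proof}

We first consider the part of $\cG$ formed by the normal geodesics.

\begin{lem}\label{lem:ray}
At almost every point $(q,Z)$ of $\cG\setminus\cG^\circ$, the point $y=\exp_q(wZ)$ lies in $\Sigma$ and
\[
\Xi(\bn_\theta X)=f(\kappa(y))\,\ip{\bn_ZX}Z\;\Theta ,
\]
where $\Theta$ is a nonnegative $(n+1)$-form that does not depend on $X$.
\end{lem}

\begin{proof}
On $E=\cG\setminus\cG^\circ$ we have $|Z|=1$, so $Z\in\cN(q)$. Hence the geodesic $\gamma(t)=\exp_q(tZ)$ satisfies $\gamma(w)=y\in\Sigma$ and $\gamma'(w)=\nu(y)$.

Consider a regular point that is a density point of $E$. The function $|Z|^2$ attains its maximum over $\cG$ there, so $\ip Z\omega=0$. Thus $\rho$ and $\eta$ take values in $Z^\perp$. Solving the Jacobi equation along $\gamma$ and using $dw=-\alpha$, we find that, after parallel transport, the differential of $\gamma(w)$ is $\rho$ and the covariant differential of $\gamma'(w)$ is $\eta$. As $\gamma'(w)=\nu(\gamma(w))$ on $E$, it follows that $\eta=A\rho$, where $A$ is the shape operator at $y$. In an oriented orthonormal frame with $e_0=Z$ which diagonalizes $A$, we get
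\[
\Xi(\bn_\theta X)=f(\kappa(y))\,\ip{\bn_\theta X}Z\wedge\rho^1\wedge\dots\wedge\rho^n .
\]

Put $\Theta=\alpha\wedge\rho^1\wedge\dots\wedge\rho^n$. If $\rho^1\wedge\dots\wedge\rho^n=0$, both sides of the asserted formula vanish. Otherwise $\rho$ maps onto $Z^\perp$ and its kernel is spanned by a vector $U$. By \eqref{eq:sym}, $\theta(U)$ is orthogonal to $Z^\perp$, so $\theta(U)=\alpha(U)Z$. This gives the formula. Finally $\det(\rho+t\theta)=t\,\Theta+O(t^2)$, so $\Theta\ge0$ by Lemma \ref{lem:second}.
\end{proof}

The next lemma is the main step. It treats the part of $\cG$ over the cut locus.

\begin{lem}\label{lem:dome}
At every regular point of $\cG^\circ$ we have $\det\rho>0$. There are an integer $0\le m\le n$, nonzero vectors $z_1,\dots,z_m\in T_qM$ and positive numbers $\sigma_1,\dots,\sigma_m$ such that
\begin{equation}\label{eq:dome}
\Xi(\bn_\theta X)=\sum_{j=1}^m\sigma_j\ip{\bn_{z_j}X}{z_j}\,\det\rho
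\end{equation}
for all $X$. If $m=0$, then $\theta$ vanishes on the tangent space of $\cG$.
\end{lem}

\begin{proof}
Here $a$ is positive definite. Let $P_i$ be the orthogonal projection onto $N_i^\perp$. By \eqref{eq:first},
\begin{equation}\label{eq:iso}
\ip{P_i\xi}{P_i\xi'}=\ip{a\xi}{\xi'}\qquad\text{for all $\xi,\xi'$ in the image of $\theta$ and all $i$.}
\end{equation}

\emph{Step 1: diagonalization.}
Suppose that $\rho(U)=0$ and put $\xi=\theta(U)$. Choosing $v_i=tP_i\xi$ in \eqref{eq:second}, we get $0\ge2t\ip{a\xi}\xi-O(t^2)$. Hence $\xi=0$, and then $U=0$. So $\rho$ is invertible, and $\det\rho>0$ by Lemma \ref{lem:second}.

Let $\tau=\theta\rho^{-1}$. This endomorphism of $T_qM$ is symmetric by \eqref{eq:sym} and nonnegative by \eqref{eq:second}. Its image is orthogonal to the nonzero vector $N_1-Z$, so its rank $m$ is at most $n$. Diagonalizing $a^{1/2}\tau a^{1/2}$, we find a basis $z_0,\dots,z_n$ of $T_qM$ with
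\[
\ip{az_j}{z_l}=\delta_{jl},\qquad \tau(az_j)=\mu_jz_j ,
\]
where $\mu_1,\dots,\mu_m>0$ and the other $\mu_j$, including $\mu_0$, are zero.

Let $U_j=\rho^{-1}(az_j)$. By \eqref{eq:rel},
\[
\theta(U_j)=\mu_jz_j,\qquad\rho(U_j)=az_j,\qquad\eta(U_j)=\hat\kappa_j\,az_j,\qquad\text{where }\hat\kappa_j=\frac{\lambda'-\mu_j}{\lambda}.
\]
Let $\hat\kappa^{(j)}\in\R^n$ be obtained from $(\hat\kappa_0,\dots,\hat\kappa_n)$ by omitting $\hat\kappa_j$. The bases $(az_j)$ and $(z_j)$ are dual to each other. Evaluating on $U_0,\dots,U_n$, we therefore obtain
\begin{equation}\label{eq:diag}
\Xi(\bn_\theta X)=\sum_{j=1}^m\mu_j\,f(\hat\kappa^{(j)})\,\ip{\bn_{z_j}X}{z_j}\,\det\rho .
\end{equation}

\emph{Step 2: $\hat\kappa^{(0)}\in\cC$.}
By \eqref{eq:iso}, for each $i$ the vectors $e_{ij}=P_iz_j$, $1\le j\le m$, are orthonormal. Complete them to an orthonormal basis $e_{i1},\dots,e_{in}$ of $N_i^\perp$.

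For $1\le j\le m$, apply \eqref{eq:second} with $U=U_j$ and $v_i=e_{ij}$. This gives
\[
\mu_j\ \ge\ 2\mu_j-\sum_is_i\ip{B_ie_{ij}}{e_{ij}},
\]
that is, $\mu_j\le\sum_is_i\ip{B_ie_{ij}}{e_{ij}}$. The same inequality holds for $m<j\le n$, because $\mu_j=0$ and $B_i\ge0$. Equivalently,
\[
\hat\kappa_j\ \ge\ \sum_is_i\ip{A_ie_{ij}}{e_{ij}},\qquad 1\le j\le n .
\]
By Lemma \ref{lem:schur}, the vector $(\ip{A_ie_{ij}}{e_{ij}})_{j=1}^n$ lies in $\cC$ for each $i$. The convexity of $\cC$ and Lemma \ref{lem:schur} now give $\hat\kappa^{(0)}\in\cC$.

\emph{Step 3: positivity.}
Let $1\le j\le m$. Up to a permutation, $\hat\kappa^{(j)}$ is obtained from $\hat\kappa^{(0)}$ by replacing $\hat\kappa_j$ with the strictly larger number $\hat\kappa_0=\lambda'/\lambda$. By \eqref{eq:adm}, $f(\hat\kappa^{(j)})>0$. So \eqref{eq:diag} is \eqref{eq:dome} with $\sigma_j=\mu_jf(\hat\kappa^{(j)})$. If $m=0$, then $\theta=\tau\rho=0$.
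\end{proof}

Let $\mathcal H^{n+1}$ be the Hausdorff measure on $\cG$ for the Sasaki metric of $TM$. By Lemmas \ref{lem:ray} and \ref{lem:dome}, there is a measurable field $S$ of nonnegative symmetric tensors on $\cG$ such that
\begin{equation}\label{eq:S}
\Xi(\bn_\theta X)=\ip S{\bn X}\,d\mathcal H^{n+1}\qquad\text{for all }X .
\end{equation}
It is locally bounded, because $\theta$, $\rho$ and $\eta$ are. Choose a measurable spectral decomposition $S=\sum_jS_j\,v_j\otimes v_j$ with unit vectors $v_j$. We define $\cV$ as the sum over $j$ of the push-forwards of $S_j\,\mathcal H^{n+1}$ under $(q,Z)\mapsto(q,\R v_j)$. Since $\pi$ is proper, $\cV$ is a Radon measure.

\begin{lem}\label{lem:ball}
If $\Omega$ is not a geodesic ball, then the support of $\cV$ contains $\Cut(\Omega)$.
\end{lem}

\begin{proof}
Suppose that an open set $O$ meets $\Cut(\Omega)$ but not the support of $\cV$. By \eqref{eq:cut}, the open subset $\cG^\circ\cap\pi^{-1}(O)$ of $\cG$ is nonempty. On it $S=0$ almost everywhere, so $\theta=0$ almost everywhere by Lemma \ref{lem:dome}. Hence the Lipschitz map $\pi$ is locally constant there.

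Pick $q\in O\cap\pi(\cG^\circ)$. The set $F=\{Z\in\conv\cN(q):|Z|<1\}$ is then open in the $(n+1)$-manifold $\cG$. By invariance of domain, it is open in $T_qM$. It is also nonempty and relatively closed in the open unit ball, so it is the whole open ball. Therefore $\conv\cN(q)$ is the closed unit ball. Its extreme points lie in $\cN(q)$, so every geodesic from $q$ is a shortest geodesic to $\Sigma$, of length $r=w(q)$.

Along each of these geodesics $w=r-t$, so two of them can only meet at equal parameters $t$. They cannot meet at $0<t<r$, since a shortest curve has no corner. They cannot meet at $t=r$, since both arrive with velocity $\nu$. Thus $\exp_q$ embeds the closed ball of radius $r$, with interior in $\Omega$ and boundary in $\Sigma$. As $\Omega$ is connected, it equals this geodesic ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
The identity \eqref{eq:identity} follows from Lemma \ref{lem:stokes}, \eqref{eq:S} and the definition of $\cV$. If $\bar\Omega$ is compact and $X$ is monotone, then $\delta\cV(X)\ge0$, which is \eqref{eq:HK}.

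Suppose that $X$ is strictly monotone and that equality holds. Then $\cV=0$. Since $\Cut(\Omega)$ is nonempty, Lemma \ref{lem:ball} shows that $\Omega$ is a geodesic ball. So $f(\kappa)$ is constant, and the left side of \eqref{eq:HK} equals $f(\kappa)\int_\Omega\divv_MX\,dv$. The last integral is positive, hence $f(\kappa)=0$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slice}]
For a smooth nondecreasing function $\psi$, the field $X=\psi(\ip xe)\,e$ is monotone. Inequality \eqref{eq:HK1} reads
\[
\int_\Sigma\psi'(\ip xe)\big(1-\ip\nu e^2\big)\,d\mu\ \ge\ nh\int_\Omega\psi'(\ip xe)\,dv .
\]
The choice $\psi(t)=t$ gives the first assertion. For the second, let $\psi'$ converge to the Dirac mass at the height of $P$ and use the co-area formula. The integrals over the sections are continuous at that height by transversality. The statement about balls is a direct computation.
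\end{proof}

\section{Proofs of Theorem \ref{thm:cut} and Theorem \ref{thm:alex}}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Assume that $\Omega$ is not a geodesic ball, and let $\cV$ be the varifold constructed in Section \ref{sec:HK}. Since $f(\kappa)=0$ on $\Sigma$, the identity \eqref{eq:identity} shows that $\cV$ is stationary. By Lemma \ref{lem:ray}, $S=0$ almost everywhere on $\cG\setminus\cG^\circ$. So by \eqref{eq:cut} the support of $\cV$ is contained in $\Cut(\Omega)$. Lemma \ref{lem:ball} gives the reverse inclusion.

Now let $\varphi$ be smooth and strictly convex near a point $q\in\Cut(\Omega)$, and suppose that its restriction to $\Cut(\Omega)$ has a local maximum at $q$. After subtracting a small multiple of the squared distance to $q$, we may assume that the maximum is strict. Then there are a small ball $B_{2s}(q)\subset\Omega$ and a number $t_0<\varphi(q)$ such that $\varphi$ is strictly convex on $B_{2s}(q)$ and
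\[
\varphi<t_0\qquad\text{on }\Cut(\Omega)\cap\big(\overline{B_{2s}(q)}\setminus B_s(q)\big).
\]
Let $\psi$ be smooth and nondecreasing, zero on $(-\infty,t_0]$ and positive on $(t_0,\infty)$. Let $\chi$ be a cut-off function supported in $B_{2s}(q)$ and equal to $1$ on $B_s(q)$. Put $X=\chi\,\psi(\varphi)\bn\varphi$. At the points of $\Cut(\Omega)\cap B_s(q)$,
\[
\ip{\bn_vX}v=\psi'(\varphi)\ip{\bn\varphi}v^2+\psi(\varphi)\,\bn^2\varphi(v,v)\ \ge\ 0,
\]
with strict inequality near $q$. At the other points of $\Cut(\Omega)$ we have $\bn X=0$. Since $q$ lies in the support of $\cV$, we get $\delta\cV(X)>0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alex}]
In case (1) take $f=p_1-h$ and $\cC=\{p_1\ge h\}$, where $h$ is the value of $p_1(\kappa)$. In case (2) take the pair \eqref{eq:ex}, where $b>0$ is the value of the quotient. In both cases $(f,\cC)$ is admissible, and $\kappa\in\cC$ and $f(\kappa)=0$ on $\Sigma$.

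If $\Omega$ is not a geodesic ball, then by Theorem \ref{thm:cut} the nonempty compact set $\Cut(\Omega)$ is the support of a stationary $1$-varifold $\cV$. Let $X$ be strictly monotone near $\Cut(\Omega)$. Multiplying by a cut-off function that equals $1$ near $\Cut(\Omega)$, we may assume that $X$ has compact support. Then $\delta\cV(X)>0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
Let $\Omega$ be either component of $\mathbb S^{n+1}\setminus\Sigma$. Its boundary has constant mean curvature with respect to the outward normal. Jost, Xin and Yang \cite{JXY12} proved that every compact subset of the complement of a closed half of a great hypersphere carries a smooth strictly convex function. If $\Cut(\Omega)$ missed such a half, then so would a compact neighborhood of it. By Theorem \ref{thm:alex}, $\Omega$ would be a geodesic ball, contrary to the assumption.
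\end{proof}

\begin{thebibliography}{99}

\bibitem{AA99} G. Alberti and L. Ambrosio, \emph{A geometrical approach to monotone functions in $\R^n$}, Math. Z. \textbf{230} (1999), 259--316.

\bibitem{Ale56} A. D. Alexandrov, \emph{Uniqueness theorems for surfaces in the large I}, Vestn. Leningr. Univ. \textbf{11} (1956), 5--17.

\bibitem{ALL97} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem{And12} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{BX26} J. Bai and C. Xia, \emph{An Alexandrov-type theorem in warped product manifolds with radial density}, arXiv:2608.08548.

\bibitem{BKK22} C. Breiner, N. Kapouleas and S. Kleene, \emph{Conservation laws and gluing constructions for constant mean curvature (hyper)surfaces}, Notices Amer. Math. Soc. \textbf{69} (2022), no.~5.

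\bibitem{Bre13} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. IH\'ES \textbf{117} (2013), 247--269.

\bibitem{Fu89} J. H. G. Fu, \emph{Monge-Amp\`ere functions I}, Indiana Univ. Math. J. \textbf{38} (1989), 745--771.

\bibitem{HK78} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 451--470.

\bibitem{HWZ24} Y. Hu, Y. Wei and T. Zhou, \emph{A Heintze-Karcher type inequality in hyperbolic space}, J. Geom. Anal. \textbf{34} (2024), article no.~113.

\bibitem{JS26} F. Johne and L. Silini, \emph{Alexandrov theorem for constant weighted mean curvature surfaces}, arXiv:2608.05119.

\bibitem{JXY12} J. Jost, Y. Xin and L. Yang, \emph{The regularity of harmonic maps into spheres and applications to Bernstein problems}, J. Differential Geom. \textbf{90} (2012), 131--176.

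\bibitem{Kap90} N. Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. \textbf{131} (1990), 239--330.

\bibitem{KK93} N. Korevaar and R. Kusner, \emph{The global structure of constant mean curvature surfaces}, Invent. Math. \textbf{114} (1993), 311--332.

\bibitem{KKS89} N. Korevaar, R. Kusner and B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

\bibitem{KP94} R. Kulkarni and U. Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. \textbf{216} (1994), 89--129.

\bibitem{Li26} F. Li, \emph{A sharp Heintze-Karcher inequality for immersed hypersurfaces in space forms}, arXiv:2609.29673.

\bibitem{LWX25} H. Li, Y. Wei and B. Xu, \emph{New Heintze-Karcher type inequalities in sub-static warped product manifolds}, arXiv:2504.15109.

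\bibitem{Lie96} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{MM03} C. Mantegazza and A. C. Mennucci, \emph{Hamilton-Jacobi equations and distance functions on Riemannian manifolds}, Appl. Math. Optim. \textbf{47} (2003), 1--25.

\bibitem{MR91} S. Montiel and A. Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in: Differential geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, 1991, 279--296.

\bibitem{Ros87} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{Sch70} A. H. Schoen, \emph{Infinite periodic minimal surfaces without self-intersections}, NASA Technical Note D-5541, 1970.

\end{thebibliography}

\end{document}
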